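\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\rvc}{\mathbf{rvc}}
\newcommand{\srvc}{\mathbf{srvc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremintro}{Theorem}
\newtheorem{observation}{Observation}

\title{\textbf{\Large A short proof for rainbow vertex coloring of permutation graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in a vertex-colored graph is rainbow if no color is repeated among its
internal vertices. Lima, van Leeuwen and van der Wegen proved that a connected
permutation graph $G$ can be colored, in quadratic time, with $\diam(G)-1$ colors
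so that any two vertices are joined by a rainbow path. We give a short,
self-contained proof of this theorem. Each vertex is colored by its distance from
a leftmost vertex, modulo $\diam(G)-1$, and the analysis comes down to excluding
one configuration on four vertices. The rainbow paths we obtain are shortest
paths, so the proof also solves the strong variant of the problem. The coloring
can be computed in linear time.
\end{abstract}

\section{Introduction}

Rainbow vertex coloring, introduced by Krivelevich and Yuster~\cite{KY}, combines
graph coloring with connectivity. Call a path in a vertex-colored graph
\emph{rainbow} if no two of its internal vertices share a color. A \emph{rainbow
vertex coloring} is a coloring, not necessarily proper, in which any two vertices
are joined by a rainbow path. Following Li, Mao and Shi~\cite{LMS}, it is
\emph{strong} if any two vertices are joined by a rainbow shortest path. The
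minimum numbers of colors in such colorings of $G$ are written $\rvc(G)$ and
$\srvc(G)$, and the associated decision problems are known as \textsc{RVC} and
\textsc{SRVC}.

Heggernes et al.~\cite{HILLL} showed that both problems are \textsf{NP}-complete
on bipartite graphs and on split graphs. On the positive side, they solved both in
linear time on bipartite permutation graphs, and \textsc{RVC} also on interval
graphs. These two classes consist of \emph{diametral path graphs}: each connected
induced subgraph $H$ contains a dominating shortest path of length $\diam(H)$.
They proposed a common generalization.

\begin{conjecture}[Heggernes et al.~\cite{HILLL}]\label{conj}
Every connected diametral path graph $G$ satisfies $\rvc(G)=\diam(G)-1$.
\end{conjecture}

The main theorem of Lima, van Leeuwen and van der Wegen~\cite{LLW} establishes the
conjecture for permutation graphs, with an $O(n^2)$-time algorithm for finding the
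coloring. Dyrseth and Lima~\cite{DL} later treated other classes of diametral path
graphs.

\paragraph{Our Results}
We give a short proof of the theorem of Lima et al., in a stronger form.

\begin{theoremintro}[=Theorem~\ref{thm:main}]
Every connected permutation graph $G$ with $n$ vertices and $m$ edges satisfies
$\rvc(G)=\srvc(G)=\diam(G)-1$. A coloring that is optimal for both parameters can
be computed in $O(n+m)$ time.
\end{theoremintro}

The only earlier proof of the formula for $\rvc$ that we know is the one
in~\cite{LLW}. It builds two greedy dominating paths, chooses a coloring according
to their lengths, and in the harder case distinguishes seven types of vertex
pairs. It also relies on the description of shortest paths by Mondal et
al.~\cite{MPP}, which assigns two further greedy paths to each pair. In the arXiv
version this takes thirteen lemmas and two corollaries, with six more lemmas in an
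appendix for the result of~\cite{MPP}.

Our proof of the formula consists of three short lemmas and uses only the
definition of a permutation graph. The key point concerns the breadth-first search
layers from a leftmost vertex: a shortest path cannot go up one layer, take one
step inside that layer, and go up again. Consequently, for each pair of vertices,
either the obvious route along one dominating path is shortest, and then it is
rainbow, or \emph{every} shortest path is rainbow. No other paths have to be
constructed. A fourth lemma computes the diameter and is needed only for the
running time. We are not aware of earlier statements of the formula for $\srvc$ or
of the linear time bound.

Several ingredients are known. The layers, the existence of a vertex in each layer
that dominates the next one, and the route through these vertices all appear
in~\cite{LLW}. Our coloring is essentially the one used in the harder case there,
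and the last lemma for that case shows that certain greedy paths have the shape
described in our Lemma~\ref{lem:flat}. In work on distance labeling, Gawrychowski
and Janczewski~\cite{GJ} prove a counterpart of Lemma~\ref{lem:layers} for the
bipartite subgraph formed by what they call boundary points. Following Gavoille
and Paul~\cite{GP}, they also detect paths that go straight through the layers by
comparing two numbers, an idea that we use in Lemma~\ref{lem:diam}. Our
contribution is the direct argument for arbitrary shortest paths in
Lemma~\ref{lem:flat}, and the observation that it replaces the case analysis.

\section{Preliminaries}

All graphs are finite, simple, undirected and connected. For a graph $G=(V,E)$ we
put $n=|V|$ and $m=|E|$. Adjacency is denoted by $u\sim v$, the open and closed
neighborhoods of $v$ by $N(v)$ and $N[v]$, and distance by $d(u,v)$. Lengths of
paths and walks count edges, and $\diam(G)$ is the largest distance in $G$.

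A complete graph needs no paths with internal vertices. With the usual convention
that its two parameters are $0$, the formula $\rvc(G)=\srvc(G)=\diam(G)-1$ is
trivial for it. From now on, $G$ is not complete.

We call $G$ a \emph{permutation graph} if there are bijections
$t,b\colon V\to\{1,\dots,n\}$ such that two vertices are adjacent exactly when $t$
and $b$ order them differently. Geometrically, $t(v)$ and $b(v)$ are the top and
bottom ends of a segment between two horizontal lines, and edges are crossings.
The pair $(t,b)$ is a \emph{model} of $G$. McConnell and Spinrad~\cite{MS} showed
that a model of a given permutation graph can be computed in $O(n+m)$ time. This
is the only external result we use, and it is needed only by the algorithm, when
no model is supplied.

\begin{observation}\label{obs:lower}
Every graph $G$ satisfies $\diam(G)-1\le\rvc(G)\le\srvc(G)$.
\end{observation}
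\begin{proof}
Any path between two vertices at distance $\diam(G)$ has at least $\diam(G)-1$
internal vertices. The second inequality holds by definition.
\end{proof}

\section{Permutation graphs}

Fix a permutation graph $G$ with model $(t,b)$ and diameter $D\ge2$. For an
integer $i\ge 0$, let $<_i$ be the order of the vertices by $t$ if $i$ is even,
and by $b$ if $i$ is odd. Thus, for every $i$, two vertices are adjacent exactly
when $<_i$ and $<_{i+1}$ disagree on them.

Let $p$ be the vertex with $t(p)=1$. Define the \emph{layers}
$L_i=\{v \mid d(p,v)=i\}$, and let $L_r$ be the last nonempty one. We first show
that a single order decides adjacency between two consecutive layers.

\begin{lemma}\label{lem:layers}
Let $0\le i<r$. For all $x\in L_i$ and $y\in L_{i+1}$,
\begin{equation}\label{eq:adj}
x\sim y \iff y<_{i+1}x .
\end{equation}
Moreover, some vertex $p_i\in L_i$ is adjacent to all of $L_{i+1}$.
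\end{lemma}
\begin{proof}
We show along the way, by induction on $i$, that $B_i=L_0\cup\dots\cup L_i$ is an
initial segment of $<_i$. This is true for $B_0=\{p\}$. Suppose it is true for
$B_i$. Any $x\in B_i$ and $y\notin B_i$ then satisfy $x<_i y$, and hence
\eqref{eq:adj}. Let $p_i$ be the last vertex of $B_i$ in the order $<_{i+1}$. For
$y\notin B_i$ we get
\[
y\in L_{i+1}\iff y<_{i+1}x\text{ for some }x\in B_i
\iff y<_{i+1}p_i\iff y\sim p_i .
\]
So $p_i$ is adjacent to all of $L_{i+1}$, which forces $p_i\in L_i$. Furthermore,
$B_{i+1}=\{y\mid y\le_{i+1}p_i\}$ is an initial segment of $<_{i+1}$.
\end{proof}

An edge is \emph{flat} if its ends lie in the same layer. A path is
\emph{ascending} if each of its steps goes from a layer to the next one; this
includes paths with a single vertex. The next lemma is the core of the proof.

\begin{lemma}\label{lem:flat}
Let $P$ be a shortest path from $u\in L_i$ to $v\in L_j$. If $P$ has length at
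most $j-i+1$, then $P$ is an ascending path, possibly with one flat edge added at
one of its ends.
\end{lemma}
\begin{proof}
Each step of $P$ changes the layer index by $1$, $0$ or $-1$, and the changes add
up to $j-i$. As there are at most $j-i+1$ steps, all of them go up, except for at
most one flat edge. Suppose that this edge is neither the first nor the last. Then
$P$ has consecutive vertices $w,x,y,z$ with $w\in L_{k-1}$, $x,y\in L_k$ and
$z\in L_{k+1}$ for some $k$ (see Figure~\ref{fig:flat}). Since $P$ is shortest,
$w\nsim y$ and $x\nsim z$. Applying \eqref{eq:adj} to the pairs $wx$, $wy$, $xz$
and $yz$ gives
\[
x<_k w<_k y \qquad\text{and}\qquad x<_{k+1}z<_{k+1}y .
\]
So $x$ precedes $y$ in both orders, contradicting $x\sim y$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black,inner sep=1.6pt}]
\foreach \a in {0,2.6,5.2}
  \draw[fill=gray!15] (\a,0) ellipse (0.65 and 1.25);
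\node at (0,-1.6) {$L_{k-1}$};
\node at (2.6,-1.6) {$L_k$};
\node at (5.2,-1.6) {$L_{k+1}$};
\node[v,label=above:$w$] (w) at (0,0.5) {};
\node[v,label=above:$x$] (x) at (2.6,0.5) {};
\node[v,label=below:$y$] (y) at (2.6,-0.5) {};
\node[v,label=below:$z$] (z) at (5.2,-0.5) {};
\draw[very thick] (w)--(x)--(y)--(z);
\draw[dashed] (w)--(y) (x)--(z);
\end{tikzpicture}
\caption{The configuration excluded in Lemma~\ref{lem:flat}. If the solid edges
are present, then so is at least one of the dashed ones.}
\label{fig:flat}
\end{figure}

We now color the layers cyclically.

\begin{lemma}\label{lem:color}
The map $c(v)=d(p,v)\bmod(D-1)$ is a strong rainbow vertex coloring of $G$.
\end{lemma}
\begin{proof}
Let $u\in L_i$ and $v\in L_j$ be distinct and nonadjacent, with $i\le j$. It
suffices to find a shortest $u,v$-path whose internal vertices form an ascending
path. Indeed, their layer indices are then at most $D-1$ consecutive integers,
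which are distinct modulo $D-1$.

If $d(u,v)\le j-i+1$, any shortest path will do, by Lemma~\ref{lem:flat}.
Otherwise $d(u,v)\ge j-i+2$. Then $i\ge1$, because $d(p,v)=j$. By
Lemma~\ref{lem:layers},
\begin{equation}\label{eq:walk}
u,\ p_{i-1},\ \dots,\ p_{j-1},\ v
\end{equation}
is a walk of length $j-i+2$. It is therefore a shortest path, and its internal
vertices form an ascending path.
\end{proof}

Together with Observation~\ref{obs:lower}, this proves that
$\rvc(G)=\srvc(G)=D-1$. To compute $c$ we need the value of $D$. For an $O(n^2)$
bound one can obtain it from the all-pairs shortest paths algorithm
of~\cite{MPP}, as is done in~\cite{LLW}. The first two lemmas also give a direct
and faster method.

\begin{lemma}\label{lem:diam}
Given $G$ and its model, $D$ can be computed in $O(n+m)$ time.
\end{lemma}
\begin{proof}
Compute the layers by breadth-first search. If $r=1$, then $D=2$, so let $r\ge2$.
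The largest distance from $p$ is $r$, and the walk \eqref{eq:walk} exists for all
$u\in L_i$ and $v\in L_j$ with $1\le i\le j$. Hence $D=r$ if $d(u,v)\le r$ for all
$u\in L_1$ and $v\in L_r$, and $D=r+1$ otherwise.

Put $a(v)=t(v)$ for $v\in L_2$, and $a(v)=\min\{a(w)\mid w\in N(v)\cap L_{j-1}\}$
for $v\in L_j$ with $j\ge3$. By \eqref{eq:adj} for $i=1$ and induction on $j$,
there is an ascending path from $u\in L_1$ to $v\in L_j$, $j\ge2$, exactly when
$t(u)>a(v)$. For $u\in L_1$ and $v\in L_r$, put
\[
t^*(u)=\max\{t(x)\mid x\in N[u]\cap L_1\},\qquad
a^*(v)=\min\{a(y)\mid y\in N[v]\cap L_r\}.
\]
All these values can be computed in $O(n+m)$ time. By Lemma~\ref{lem:flat}, we
have $d(u,v)\le r$ exactly when an ascending path leads from $N[u]\cap L_1$ to $v$
or from $u$ to $N[v]\cap L_r$, that is, when
\begin{equation}\label{eq:test}
t^*(u)>a(v)\qquad\text{or}\qquad t(u)>a^*(v).
\end{equation}
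To test all pairs at once, bucket $L_r$ by $a^*$ and compute
$A(k)=\max\{a(v)\mid v\in L_r,\ a^*(v)\ge k\}$ for $k=n,\dots,1$ in one sweep,
with $\max\emptyset=0$. Then \eqref{eq:test} holds for all pairs exactly when
$t^*(u)>A(t(u))$ for all $u\in L_1$. This last step takes $O(n)$ time.
\end{proof}

\begin{theorem}\label{thm:main}
Every connected permutation graph $G$ with $n$ vertices and $m$ edges satisfies
$\rvc(G)=\srvc(G)=\diam(G)-1$. A coloring that is optimal for both parameters can
be computed in $O(n+m)$ time.
\end{theorem}
\begin{proof}
The equalities follow from Observation~\ref{obs:lower} and Lemma~\ref{lem:color}.
The algorithm computes a model~\cite{MS}, runs a breadth-first search from $p$,
finds $D$ by Lemma~\ref{lem:diam}, and outputs the coloring of
Lemma~\ref{lem:color}. Each step takes $O(n+m)$ time.
\end{proof}

\section{Conclusion and open problems}

The proof rests on a property that does not mention colors. A permutation graph
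has a root such that any two vertices are joined by a shortest path whose internal
vertices lie in consecutive distance layers, one in each. In any noncomplete graph
with such a root, coloring the layers cyclically gives
$\rvc(G)=\srvc(G)=\diam(G)-1$.

It would be interesting to know which other diametral path graphs have such a
root, since each of them satisfies Conjecture~\ref{conj}. Our argument depends on
adjacency being determined by two linear orders, so it does not carry over as it
stands to trapezoid graphs or cocomparability graphs. Does
$\srvc(G)=\diam(G)-1$ hold in these larger classes?

\begin{thebibliography}{9}

\bibitem{DL}
J.~Dyrseth and P.~T. Lima,
\emph{On the complexity of rainbow vertex colouring diametral path graphs},
in ISAAC 2022, LIPIcs 248, pp.~43:1--43:13.

\bibitem{GP}
C.~Gavoille and C.~Paul,
\emph{Optimal distance labeling for interval graphs and related graph families},
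SIAM J. Discrete Math. 22 (2008), pp.~1239--1258.

\bibitem{GJ}
P.~Gawrychowski and W.~Janczewski,
\emph{Optimal distance labeling for permutation graphs},
in ICALP 2025, LIPIcs 334, Article~86. arXiv:2407.12147.

\bibitem{HILLL}
P.~Heggernes, D.~Issac, J.~Lauri, P.~T. Lima and E.~J. van Leeuwen,
\emph{Rainbow vertex coloring bipartite graphs and chordal graphs},
in MFCS 2018, LIPIcs 117, Article~83.

\bibitem{KY}
M.~Krivelevich and R.~Yuster,
\emph{The rainbow connection of a graph is (at most) reciprocal to its minimum
degree}, J. Graph Theory 63 (2010), pp.~185--191.

\bibitem{LMS}
X.~Li, Y.~Mao and Y.~Shi,
\emph{The strong rainbow vertex-connection of graphs},
Util. Math. 93 (2014), pp.~213--223. arXiv:1201.1541.

\bibitem{LLW}
P.~T. Lima, E.~J. van Leeuwen and M.~van der Wegen,
\emph{Algorithms for the rainbow vertex coloring problem on graph classes},
Theoret. Comput. Sci. 887 (2021), pp.~122--142. arXiv:2003.03108.

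\bibitem{MS}
R.~M. McConnell and J.~P. Spinrad,
\emph{Modular decomposition and transitive orientation},
Discrete Math. 201 (1999), pp.~189--241.

\bibitem{MPP}
S.~Mondal, M.~Pal and T.~K. Pal,
\emph{An optimal algorithm to solve the all-pairs shortest paths problem on
permutation graphs}, J. Math. Model. Algorithms 2 (2003), pp.~57--65.

\end{thebibliography}
\end{document}
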